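\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sfN}{\mathsf{N}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of Non-Zero Information Velocity\\ in Poisson Wireless Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Poisson wireless network under the signal-to-interference-plus-noise-ratio (SINR) model, a packet travels with zero asymptotic speed if all nodes use ALOHA with a fixed power. Iyer and Vaze showed that nearest neighbor power control makes the expected exit time finite and the speed almost surely positive, provided the SINR threshold $\beta$ and the interference suppression constant $\gamma$ satisfy $\beta\gamma<1$. Their proof enlarges the network with virtual nodes until the delays become stationary, and then applies the ergodic theorem. A short and elementary proof of both results is given here. It works with the original network and bounds the interference along all routes at once by a first moment computation. The condition $\beta\gamma<1$ turns out to be unnecessary.
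\end{abstract}

\section{Introduction}

A packet crosses a large wireless network in many short hops, and each hop is attempted repeatedly until the SINR at the receiver exceeds a threshold. The successful attempts form the edges of the space-time SINR graph. Two basic quantities attached to this graph are the \emph{exit time}, which is the number of slots a packet needs to leave a node, and the \emph{information velocity}, which is the long-run distance it covers per slot.

When the nodes form a Poisson point process (PPP), there are two obstacles to fast transport. Voids produce long hops with weak signals, and clusters produce strong interference. Baccelli, B{\l}aszczyszyn and Mirsadeghi \cite{BBM} showed that for fixed-power ALOHA with noise, the voids alone make the mean exit time infinite and the velocity zero. For noise-limited networks, on-off power control was studied as a way to reduce the delay by Zhang and Haenggi \cite{ZH}.

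Iyer and Vaze \cite{IV} overcame both obstacles. In their scheme a node forwards a packet to its nearest neighbor in a cone that points towards the destination. It uses enough power to cancel the path loss, and transmits rarely enough to keep its average power fixed. They proved that if $\beta\gamma<1$, the mean exit time is finite and, as their main theorem, the velocity is almost surely positive.

The proof in \cite{IV} is the only one we know of. It first replaces every interferer by one that uses its worst cone. The delays on successive hops are dependent and not stationary, so it then refills the voids along the route with independent Poisson points, and attaches an infinite virtual route behind the source. This yields a dominating stationary sequence, to which Birkhoff's theorem is applied. The virtual route causes interference of its own, which is controlled by a further Chernoff and Borel--Cantelli argument.

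In this paper we give a proof that needs none of these steps. Since all nodes have the same average power, Jensen's inequality bounds the effect of interference at a receiver $y$ by a factor $e^{bS(y)}$, where $b$ is a constant and $S$ is the shot noise of the node locations. We then show that the sum of any power of this factor along \emph{every} route from the origin is at most a finite random multiple of the route's length plus its number of hops. The law of the network as seen from the moving packet is therefore never needed. Apart from elementary inequalities, we use only two textbook formulas for the PPP and the strong law of large numbers for i.i.d.\ variables.

From \cite{IV} we keep the model, the comparison of a delay with a geometric variable, and the observation that the hops are i.i.d.\ because they explore disjoint sectors. Both of these facts are proved below. The uniform bound, Lemma~\ref{lem:path}, is a crude relative of the linear growth theorems for greedy lattice paths and animals \cite{CGGK,Martin,BSV}. Those theorems concern independent weights, whereas ours have dependence of infinite range, so we prove the lemma directly. Its proof combines two known devices: a first moment sum over ordered tuples of sites, as in Gou\'er\'e and Marchand \cite{GM}, and ranking the weights by size, as in Hambly and Martin \cite{HM}.

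\section{System Model}

The model is that of \cite{IV}. Let $\Psi$ be a homogeneous PPP of intensity $\lambda>0$ in $\bbR^2$. We work under the Palm distribution at the origin $o$, so the set of nodes is $\Phi=\Psi\cup\{o\}$. The path loss is
\[
\ell(x,y)=\ell(|x-y|),\qquad \ell(r)=\max(1,r)^{-\alpha},\qquad \alpha>2 .
\]
Partition $\bbR^2\setminus\{o\}$ into cones $C_1,\dots,C_m$ with vertex $o$ and angle $2\phi<\pi/2$, where the axis of $C_1$ is the positive horizontal axis.

In each slot $t=1,2,\dots$, every node $x$ has a destination cone $x+C_d$, and $n_t(x)$ denotes the node of this cone nearest to $x$. Fix $M>0$ and $0<\epsilon<1$, and let $c=M/(1-\epsilon)$. Node $x$ is \emph{on}, written $\one_x(t)=1$, with probability $p_x(t)$, and it then transmits with power $P_x(t)$, where
\begin{equation}\label{eq:policy}
P_x(t)=\frac{c}{\ell(x,n_t(x))},\qquad
p_x(t)=\frac{M}{P_x(t)}=(1-\epsilon)\,\ell(x,n_t(x)).
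\end{equation}
Otherwise it is \emph{off}, $\one_x(t)=0$, and it can receive. The fading powers $h_t(x,y)$ are exponential with parameter $\mu>0$.

Let $\cF_t$ be generated by $\Phi$, the cone choices up to and including slot $t$, and the on-off and fading variables of the slots before $t$. Given $\cF_t$, the on-off and fading variables of slot $t$ are independent, with the laws just described. The cone choices are otherwise arbitrary. In particular, they may depend on $\Phi$ and on the past.

The interference on the link from $x$ to $y$ is
\[
I_{xy}(t)=\sum_{z\in\Phi\setminus\{x,y\}}\one_z(t)P_z(t)h_t(z,y)\ell(z,y).
\]
Fix $\beta,\gamma>0$ and a noise power $\sfN\ge0$. The transmission from $x$ to $y$ succeeds in slot $t$, written $e_{xy}(t)=1$, if $x$ is on, $y$ is off, and the SINR exceeds $\beta$, that is,
\[
P_x(t)h_t(x,y)\ell(x,y)>\beta\,\big(\gamma I_{xy}(t)+\sfN\big).
\]

We use two standard facts about $\Psi$. Campbell's formula \cite[Section~3.2]{Kingman} states that for bounded integrable $g\ge0$,
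\begin{equation}\label{eq:campbell}
\bbE\Big\{\exp\sum_{z\in\Psi}g(z)\Big\}=\exp\Big(\lambda\int_{\bbR^2}(e^{g(z)}-1)\,dz\Big).
\end{equation}
Mecke's formula \cite[Theorem~4.4]{LP} states that for measurable $f\ge0$,
\begin{equation}\label{eq:mecke}
\bbE\Big\{\sum_{\substack{x_1,\dots,x_n\in\Psi\\ \text{distinct}}} f(x_1,\dots,x_n,\Psi)\Big\}
=\lambda^n\int\bbE\big\{f(x_1,\dots,x_n,\Psi\cup\{x_1,\dots,x_n\})\big\}\,dx_1\cdots dx_n .
\end{equation}

\section{Main Results and Proofs}

We begin with a single hop. As in \cite{IV}, queueing delays are ignored, so a node holding a tagged packet uses the destination cone of that packet until it is delivered. By translation invariance it is enough to consider a packet that starts at $o$.

\begin{defn}
Tag a packet at $o$, and let $n(o)$ be the nearest node in its destination cone. The exit time of the packet is
\[
T(o)=\min\{t\ge1: e_{o,n(o)}(t)=1\}.
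\]
\end{defn}

\begin{thm}[Finite expected exit time]\label{thm:exit}
For all $\lambda,\beta,\gamma>0$ and $0<\epsilon<1$, the policy \eqref{eq:policy} satisfies $\bbE\{T(o)\}<\infty$.
\end{thm}

\begin{remark}
In \cite{IV}, both this result and Theorem~\ref{thm:velocity} are stated for $\beta\gamma<1$ and small $\epsilon$. Put $b=\beta\gamma(1-\epsilon)$. The lower bound on the success probability in \cite{IV} has a factor $1-b\ell(z,y)$ for each interferer $z$, which requires $b<1$. Jensen's inequality gives $e^{-b\ell(z,y)}$ instead, and this is positive for every $b$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:exit}]
Define the shot noise
\[
S(y)=\sum_{z\in\Phi}\ell(z,y),\qquad y\in\bbR^2 .
\]
We prove two estimates, \eqref{eq:slot} and \eqref{eq:moment}, which will also be used for the velocity.

\emph{Success in one slot.} Let $x\in\Phi$ and $y=n_t(x)$. Whatever cones are in use, $p_z(t)P_z(t)=M$ for every $z$, so $\bbE\{I_{xy}(t)\mid\cF_t\}\le MS(y)/\mu$. Also $P_x(t)\ell(x,y)=c$ and $1-p_y(t)\ge\epsilon$. Integrating out $h_t(x,y)$ and applying Jensen's inequality gives
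\begin{align}
\bbP[e_{xy}(t)=1\mid\cF_t]
&=p_x(t)\,(1-p_y(t))\;\bbE\big\{e^{-\mu\beta(\gamma I_{xy}(t)+\sfN)/c}\,\big|\,\cF_t\big\}\nonumber\\
&\ge \kappa\,\ell(x,y)\,e^{-bS(y)}=:J(x,y),\label{eq:slot}
\end{align}
where $\kappa=\epsilon(1-\epsilon)e^{-\mu\beta\sfN/c}$ and $b=\beta\gamma(1-\epsilon)$.

\emph{Moments of the shot noise.} Let $[y]$ be a point of $\bbZ^2$ nearest to $y$, so that $|y-[y]|<1$. By the triangle inequality,
\begin{equation}\label{eq:round}
\ell(z,y)\le2^\alpha\ell(z,y')\quad\text{and hence}\quad S(y)\le 2^\alpha S(y'),\qquad\text{whenever }|y-y'|\le1 .
\end{equation}
Take $s>0$ and a finite non-empty set $A\subset\bbZ^2$. Put $g(z)=s\sum_{u\in A}\ell(z,u)$ and $\Lambda=\int_{\bbR^2}\ell(|z|)\,dz<\infty$. Then $\int g=s\Lambda|A|$. By \eqref{eq:round}, $\ell(z,u)$ is at most $2^\alpha$ times the integral of $\ell(z,\cdot)$ over the unit square centered at $u$. Thus $g\le a:=2^\alpha s\Lambda$, whatever $A$ is, and so $e^g-1\le e^ag$. Now \eqref{eq:campbell} gives
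\begin{equation}\label{eq:moment}
\bbE\Big\{\prod_{u\in A}e^{sS(u)}\Big\}
=e^{g(o)}\exp\Big(\lambda\int(e^g-1)\Big)\le K_s^{|A|},
\qquad K_s:=\exp(a+\lambda s\Lambda e^a).
\end{equation}
In particular, almost surely $S$ is finite on $\bbZ^2$, and therefore everywhere.

\emph{The exit time.} Applying \eqref{eq:slot} in successive slots gives $\bbP[T(o)>k\mid\Phi]\le(1-J(o,n(o)))^k$, so $\bbE\{T(o)\}\le\bbE\{J(o,n(o))^{-1}\}$. Split this expectation according to the value $u$ of $[n(o)]$. By \eqref{eq:round}, the Cauchy--Schwarz inequality, and \eqref{eq:moment} with $A=\{u\}$ and $s=2^{\alpha+1}b$,
\[
\bbE\{T(o)\}\le\frac{2^\alpha K_s^{1/2}}{\kappa}\sum_{u\in\bbZ^2}\ell(|u|)^{-1}\,\bbP\big[\,|n(o)|>|u|-1\big]^{1/2}.
\]
The series converges because $\bbP[\,|n(o)|>r]=e^{-\lambda\phi r^2}$ for $r\ge 0$.
\end{proof}

We now follow the tagged packet over many hops, with its destination at infinity along the axis of $C_1$. Let $X_0=o$, and for $i\ge1$ let $X_i$ be the node of $X_{i-1}+C_1$ nearest to $X_{i-1}$. Almost surely these nodes are well defined and distinct. Let $R_i=|X_i-X_{i-1}|$, and let $T_i$ be the number of slots that the packet takes to pass from $X_{i-1}$ to $X_i$.

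\begin{defn}
Write $d(t)$ for the distance between $o$ and the node holding the tagged packet after $t$ slots. The information velocity is
\[
v=\liminf_{t\to\infty}\frac{d(t)}{t}.
\]
\end{defn}

The next theorem is the main result of \cite{IV}, with the restrictions on $\beta\gamma$ and $\epsilon$ removed.

\begin{thm}[Non-zero information velocity]\label{thm:velocity}
For all $\lambda,\beta,\gamma>0$ and $0<\epsilon<1$, the policy \eqref{eq:policy} gives $v>0$ almost surely.
\end{thm}

The proof rests on one lemma. For a sequence $u_1,\dots,u_n$ in $\bbZ^2$, set $u_0=o$ and
\[
L(u_1,\dots,u_n)=\sum_{j=1}^n\big(1+|u_j-u_{j-1}|\big).
\]
By the triangle inequality, deleting terms from the sequence cannot increase $L$.

\begin{lem}\label{lem:path}
Let $Y_u\ge0$, $u\in\bbZ^2$, be random variables. Suppose there is a constant $K>0$ such that $\bbE\{\prod_{u\in A}Y_u^6\}\le K^{|A|}$ for every finite non-empty $A\subset\bbZ^2$. Then there is an almost surely finite random variable $D$ such that, for all $n$ and all distinct $u_1,\dots,u_n\in\bbZ^2$,
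\[
Y_{u_1}+\dots+Y_{u_n}\le D\,L(u_1,\dots,u_n).
\]
\end{lem}

\begin{proof}
Let $\sigma=\sum_{u\in\bbZ^2}(1+|u|)^{-3}<\infty$ and, with $w_0=o$,
\[
Z=\sum_{k\ge1}(2K\sigma)^{-k}\sum_{\substack{w_1,\dots,w_k\in\bbZ^2\\ \text{distinct}}}\ \prod_{j=1}^k\frac{Y_{w_j}^6}{(1+|w_j-w_{j-1}|)^3}.
\]
The inner sum has mean at most $(K\sigma)^k$, so $\bbE\{Z\}\le1$. Hence $W=2K\sigma\max(1,Z)$ is almost surely finite, and each $k$-fold product above is at most $W^k$.

Given distinct $u_1,\dots,u_n$, let $L=L(u_1,\dots,u_n)$, and arrange the values $Y_{u_j}$ as $y_1\ge\dots\ge y_n$. Fix $k\le n$, and let $w_1,\dots,w_k$ be the sites that carry the $k$ largest values, taken in their original order. Since $L(w_1,\dots,w_k)\le L$, the inequality of arithmetic and geometric means gives
\[
y_k^{6k}\le\prod_{j=1}^kY_{w_j}^6\le W^k\prod_{j=1}^k\big(1+|w_j-w_{j-1}|\big)^3\le W^k(L/k)^{3k}.
\]
Thus $y_k\le W^{1/6}\sqrt{L/k}$. As $n\le L$, summing over $k$ gives $\sum_k y_k\le2W^{1/6}\sqrt{Ln}\le2W^{1/6}L$.
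\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:velocity}]
Let $J_i=J(X_{i-1},X_i)\in(0,1)$ and $U_i=J_iT_i$. By the definition of $J$,
\begin{equation}\label{eq:split}
\kappa T_i=\ell(R_i)^{-1}\cdot U_i\cdot e^{bS(X_i)}\le\ell(R_i)^{-3}+U_i^3+e^{3bS(X_i)}.
\end{equation}
We show that each of the three terms on the right, summed over $i\le n$, is almost surely $O(n)$. The implied constants may be random.

\emph{Hop lengths.} Fix $x_0=o,x_1,\dots,x_n$ with increments in $C_1$. Let $r_i=|x_i-x_{i-1}|$, and let
\[
V_i=\{z\in x_{i-1}+C_1:|z-x_{i-1}|<r_i\},
\]
a sector of area $\phi r_i^2$. Any two vectors of $C_1$ have a positive inner product, so all points of $x_i+C_1$ are farther than $r_i$ from $x_{i-1}$. Thus $V_i$ misses $x_i+C_1$, which contains $V_j$ and $x_j$ for all $j>i$. It also misses $x_i$, and it misses $x_0,\dots,x_{i-1}$, which lie to its left. So the sectors are disjoint and contain none of the $x_j$.

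It follows that, up to a null event, the route in $\Psi\cup\{x_0,\dots,x_n\}$ begins with $x_0,\dots,x_n$ exactly when $\Psi$ has no point in $V_1\cup\dots\cup V_n$. By \eqref{eq:mecke}, $(X_1,\dots,X_n)$ has density $\prod_{i=1}^n\lambda e^{-\lambda\phi r_i^2}$ on the sequences with increments in $C_1$. The $R_i$ are therefore i.i.d., with all moments finite. The strong law gives $\sum_{i\le n}\ell(R_i)^{-3}=O(n)$ and
\begin{equation}\label{eq:slln}
\frac1n\sum_{i=1}^nR_i\longrightarrow\bbE\{R_1\}\in(0,\infty).
\end{equation}

\emph{Retransmissions.} Let $\cH_i$ be generated by $\Phi$ and $T_1,\dots,T_{i-1}$. The event $\{T_1=t_1,\dots,T_{i-1}=t_{i-1},\,T_i>k\}$ lies in $\cF_t$ for $t=t_1+\dots+t_{i-1}+k+1$. On this event, by \eqref{eq:slot}, the $i$th hop succeeds in slot $t$ with conditional probability at least $J_i$. By induction, all the $T_i$ are almost surely finite and $\bbP[T_i>k\mid\cH_i]\le(1-J_i)^k$. Consequently, for $r\ge0$,
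\[
\bbP[U_i>r\mid\cH_i]\le e^{-J_i\lfloor r/J_i\rfloor}\le e^{1-r},
\qquad\text{and so}\qquad
\bbE\{U_i^{18}\mid\cH_i\}\le K:=18!\,e .
\]
Since $U_1,\dots,U_{i-1}$ are $\cH_i$-measurable, successive conditioning gives $\bbE\{\prod_{i\in A}U_i^{18}\}\le K^{|A|}$ for every finite set $A$ of indices. Apply Lemma~\ref{lem:path} with $Y_{(i,0)}=U_i^3$ for $i\ge1$, and $Y_u=0$ at all other sites. The sequence $(1,0),\dots,(n,0)$ has $L=2n$, so $\sum_{i\le n}U_i^3=O(n)$.

\emph{Interference.} Now take $Y_u=e^{sS(u)}$ with $s=1+3b\,2^\alpha$. By \eqref{eq:moment}, Lemma~\ref{lem:path} applies with $K=K_{6s}$. Each node $x$ with $[x]=u$ contributes $1$ to $S(u)$, so there are at most $S(u)$ such nodes. Together with \eqref{eq:round}, this gives
\[
\sum_{i:\,[X_i]=u}e^{3bS(X_i)}\le S(u)\,e^{3b2^\alpha S(u)}\le Y_u .
\]
Apply the lemma to the sequence $[X_1],\dots,[X_n]$ with repetitions deleted. By \eqref{eq:slln},
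\begin{equation}\label{eq:route}
\sum_{i=1}^ne^{3bS(X_i)}\le D\,L([X_1],\dots,[X_n])\le D\sum_{i=1}^n(3+R_i)=O(n).
\end{equation}

\emph{The velocity.} Let $\tau_n=T_1+\dots+T_n$. By \eqref{eq:split} and the three bounds above, $H=\sup_{n\ge1}\tau_n/n$ is almost surely finite. The $i$th hop moves the packet at least $R_i\cos\phi$ to the right. Hence, for $\tau_n\le t<\tau_{n+1}$,
\[
\frac{d(t)}{t}=\frac{|X_n|}{t}\ge\frac{\cos\phi}{H}\cdot\frac{R_1+\dots+R_n}{n+1}.
\]
Since $n\to\infty$ as $t\to\infty$, \eqref{eq:slln} gives $v\ge\bbE\{R_1\}\cos\phi/H>0$ almost surely.
\end{proof}

\section*{Conclusion}

The power control policy of Iyer and Vaze gives a finite expected exit time and a non-zero information velocity for every SINR threshold, interference suppression constant and node intensity. The proof needs neither a modified network nor ergodic theory. The interferers enter only through their average power, and the two inequalities in \eqref{eq:route} hold simultaneously for all routes of distinct nodes from the origin, so they can be reused for other forwarding rules. We have made no attempt to obtain good constants. The questions raised in \cite{IV} about the best cone angle and the largest achievable velocity are not addressed by this argument.

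\begin{thebibliography}{10}

\bibitem{BBM}
F.~Baccelli, B.~B{\l}aszczyszyn and M.-O.~Haji Mirsadeghi, ``Optimal paths on the space-time SINR random graph,'' \emph{Adv. Appl. Probab.}, vol.~43, pp.~131--150, 2011.

\bibitem{ZH}
X.~Zhang and M.~Haenggi, ``Delay-optimal power control policies,'' \emph{IEEE Trans. Wireless Commun.}, vol.~11, no.~10, pp.~3518--3527, 2012.

\bibitem{IV}
S.~Iyer and R.~Vaze, ``Achieving nonzero information velocity in wireless networks,'' \emph{Ann. Appl. Probab.}, vol.~27, no.~1, pp.~48--64, 2017. Our comparisons refer to Theorems~3.2 and~3.5 of arXiv:1501.00381.

\bibitem{CGGK}
J.~T.~Cox, A.~Gandolfi, P.~S.~Griffin and H.~Kesten, ``Greedy lattice animals I: Upper bounds,'' \emph{Ann. Appl. Probab.}, vol.~3, pp.~1151--1169, 1993.

\bibitem{Martin}
J.~B.~Martin, ``Linear growth for greedy lattice animals,'' \emph{Stochastic Process. Appl.}, vol.~98, pp.~43--66, 2002.

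\bibitem{BSV}
J.~Baslingker, D.~Spivak and B.~Vir\'ag, ``Sharp integral condition for linear growth of greedy lattice animals,'' arXiv:2611.24341, 2026.

\bibitem{GM}
J.-B.~Gou\'er\'e and R.~Marchand, ``Continuous first-passage percolation and continuous greedy paths model: Linear growth,'' \emph{Ann. Appl. Probab.}, vol.~18, no.~6, pp.~2300--2319, 2008.

\bibitem{HM}
B.~Hambly and J.~B.~Martin, ``Heavy tails in last-passage percolation,'' \emph{Probab. Theory Related Fields}, vol.~137, pp.~227--275, 2007.

\bibitem{Kingman}
J.~F.~C.~Kingman, \emph{Poisson Processes}. Oxford University Press, 1993.

\bibitem{LP}
G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\end{thebibliography}
\end{document}
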